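\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}_3}
\newcommand{\Al}{\mathfrak{A}_3}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title{Deformations and stable rationality of conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct three-dimensional Mori conic bundles, with terminal cyclic quotient singularities, all of whose small deformations are stably rational and not rational. Hence the conjecture of Ahmadinezhad and Okada, which is the stable form of Shokurov's criterion, does not extend to Mori conic bundles of dimension three. We obtain del Pezzo fibrations with the same property and with arbitrarily many moduli.
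\end{abstract}

\maketitle

\section{Introduction}

A central problem in the birational geometry of threefolds is to decide which Mori fiber spaces are rational, and which invariants detect it. For a standard conic bundle $\pi:X\to S$ over a minimal rational surface, Bernardara and Bolognesi \cite{BB} showed, building on the work of Beauville and Shokurov, that the answer can be read from the derived category of the even Clifford algebra. Over an arbitrary rational surface, Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} have recently proved Shokurov's conjecture: if $\Delta$ is the discriminant curve and
\begin{equation}\label{shok}
|2K_S+\Delta|\neq\emptyset,
\end{equation}
then $X$ is not rational.

Much less is known about stable rationality. Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS} found non-rational conic bundles which are stably rational, and Tschinkel and Zhang \cite{TZ} found stably rational smooth cubic threefolds. Such examples have been regarded as special members of their families. Indeed, a very general non-rational member fails to be stably rational in the families of smooth Fano threefolds \cite{HT,EGS}, and in large classes of conic bundles \cite{HKT}, of del Pezzo fibrations \cite{HT,KO} and of Fano hypersurfaces with terminal quotient singularities \cite{Ok}. Ahmadinezhad and Okada \cite{AO} conjectured that a standard conic bundle which satisfies (\ref{shok}) and is very general in its moduli is not stably rational.

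These results suggest that rationality and stable rationality coincide for a very general three-dimensional Mori fiber space. We show that this is false, both for fibrations over a surface and for fibrations over a curve.

\begin{theorem}\label{main1}
For every $n\geq1$ there is a three-dimensional Mori conic bundle $\pi:X\to S$ over a rational surface, satisfying (\ref{shok}), such that every small deformation of $X$ is stably rational and not rational. The singularities of $X$ are $6n$ points of type $\frac14(1,1,3)$ and $12n$ points of type $\frac12(1,1,1)$.
\end{theorem}

The deformations here are arbitrary flat deformations of $X$. They are not required to preserve the fibration or the singularities. For del Pezzo fibrations we can describe all of them.

\begin{theorem}\label{main2}
For every even $N\geq4$ there is a Mori fiber space $X\to\PP^1$ in quartic del Pezzo surfaces, with terminal cyclic quotient singularities, whose Kuranishi space is smooth of dimension $N-3$, and such that every small deformation of $X$ is stably rational and not rational.
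\end{theorem}

\begin{corollary}\label{cor}
Consider a smooth projective family over an irreducible variety. If one fiber is a resolution of a threefold of Theorem \ref{main1} or \ref{main2}, then all the fibers are stably rational.
\end{corollary}

Our examples are singular, and the singularities are essential to the argument. We do not settle the conjecture of \cite{AO} for standard conic bundles, whose total space is smooth.

The key of the proofs is a rigidity property of monodromy. As in \cite{BCSS}, stable rationality comes from a coincidence: three degenerate conics are permuted by $\Sy$, and their components are exchanged according to the sign character. A deformation usually splits the singular fibers of the pencil and destroys this coincidence. We place all the local monodromy on multiple fibers, which are held together by quotient singularities, and these are rigid by a theorem of Schlessinger \cite{Sc}. Stable rationality then follows from the theorem of Tschinkel and Zhang on quartic del Pezzo surfaces, and non-rationality from \cite{CKPZ}. The local models are among those studied by Mori and Prokhorov \cite{MP1,MP2}. The global constructions and the control of their deformations are our contribution.

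The paper is organized as follows. In Section \ref{prel} we recall the facts we need on conic bundles and on deformations. Section \ref{five} contains criteria for stable rationality and for non-rationality. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{conic} and \ref{dp} respectively.

\subsection*{Notations}
We work over $\CC$ or over $k:=\CC(t)$, and $\zeta$ is a primitive cube root of unity. A \emph{Mori fiber space} is a morphism with connected fibers $X\to S$ onto a normal projective variety of smaller dimension, where $X$ is projective, $\QQ$-factorial and terminal, $-K_X$ is relatively ample, and the relative Picard number is one. It is a \emph{Mori conic bundle} if $\dim X=3$ and $\dim S=2$, and a \emph{standard} one if moreover $X$ is smooth. The \emph{small deformations} of $X$ are the fibers of its Kuranishi family over a sufficiently small neighborhood of the origin. They include $X$ itself.

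\section{Preliminaries}\label{prel}

In this Section we state the results which will be used without proof.

\subsection{Conic bundles and Clifford algebras}\label{cb}
Let $S$ be a smooth surface. A conic over $\CC(S)$ corresponds to a quaternion algebra $\alpha$. The residue of $\alpha$ along a curve is a double cover of its normalization, and the curve is \emph{ramified} if this cover is non-trivial. Along the discriminant of a conic bundle with smooth total space, it is the cover parametrizing the components of the singular conics. We use the following facts from \cite{AM,Sa}.

\begin{itemize}
\item[(C1)] At every point of $S$, the number of branches of ramified curves on which the residue cover is branched is even.
\item[(C2)] If $S$ is projective, the conic is the generic fiber of a standard conic bundle over a blow-up of $S$. Its discriminant is the union of the ramified curves.
\item[(C3)] Suppose that the union $\Delta$ of the ramified curves is smooth. Then the even Clifford algebra gives a correspondence between maximal orders in $\alpha$ and conic bundles over $S$ with smooth total space, discriminant $\Delta$ and the given generic fiber. In particular, such a conic bundle extends from an open subset to $S$, since a maximal order does.
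\end{itemize}

\begin{theorem}[{\cite[Thm. A]{CKPZ}}]\label{thm-ckpz}
A standard conic bundle over a smooth projective rational surface which satisfies (\ref{shok}) is not rational.
\end{theorem}

Recall that a lattice with an action of a finite group is \emph{stably permutation} if its direct sum with some permutation lattice is a permutation lattice.

\begin{theorem}[{\cite[Cor. 4.3]{TZ}}]\label{thm-tz}
A quartic del Pezzo surface with a rational point over a field of characteristic zero is stably rational if its geometric Picard lattice is stably permutation.
\end{theorem}

\subsection{Deformations}
Let $X$ be a normal projective variety.

\begin{itemize}
\item[(D1)] If $g:X\to X'$ is a proper morphism with $g_*\ko_X=\ko_{X'}$ and $R^1g_*\ko_X=0$, then every deformation of $X$ over a germ extends to a deformation of $g$ \cite[11.4]{KM}.
\item[(D2)] Isolated quotient singularities of dimension three are rigid \cite{Sc}. If $X$ has only such singularities, its deformations are therefore locally trivial, hence topologically trivial, and the tangent space to its Kuranishi space is $H^1(X,T_X)$.
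\end{itemize}

Our threefolds satisfy $H^2(X,\ko_X)=0$, so their small deformations are projective.

\section{Conic bundles with five degenerate fibers}\label{five}

\begin{definition}
Let $F\to\PP^1_k$ be a smooth projective conic bundle surface over $k$. We call it \emph{dihedral} if:
\begin{itemize}
\item[(i)] it has five degenerate geometric fibers, and the two components of each of them are Galois conjugate;
\item[(ii)] three of these fibers form a Galois orbit, and the Galois group acts on their six components through a simply transitive action of $\Sy$.
\end{itemize}
\end{definition}

This condition depends only on the Galois action on the ten components.

\subsection{Stable rationality}
The lattice computation in the next proof goes back to \cite{BCSS,KST}, see also \cite[Lemma 4.2]{TZ}. We include an argument adapted to our definition.

\begin{proposition}\label{stable}
A dihedral conic bundle surface is stably rational over $k$.
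\end{proposition}

\begin{proof}
By (i), $F$ is relatively minimal and $K_F^2=3$. By \cite{Is}, $F$ is the blow-up of a $k$-point on a quartic del Pezzo surface $F'$. The components of the degenerate fibers are the ten conics through this point. By Theorem \ref{thm-tz}, it is enough to show that $M:=\Pic(F'_{\bar k})$ is stably permutation.

Let $K$ be the canonical class. In a suitable orthogonal basis $e_1,\dots,e_5$ of $K^\perp\otimes\QQ$, with $e_i^2=-1$, the classes of the conics and of the lines are
$$c_i^{\pm}=-\tfrac12K\pm e_i,\qquad -\tfrac14K+\tfrac12\sum\varepsilon_ie_i\quad\Big(\varepsilon_i=\pm1,\ \prod\varepsilon_i=1\Big).$$
We number them so that $c_1^+,c_2^+,c_3^+$ is an orbit of $\Al$. By (ii), the Galois group acts through the group $H\subset W(D_5)$ of all elements which act on $e_1,e_2,e_3$ by $e_j\mapsto\sgn(\sigma)e_{\sigma(j)}$ for some $\sigma\in\Sy$.

The group $H$ permutes the four lines with $\varepsilon_1=\varepsilon_2=\varepsilon_3$. Denote by $l_1,l_3$ those with $\varepsilon_1=-1$ and by $l_2,l_4$ the others. They form a quadrilateral, each $c_j^+$ with $j\leq3$ meets exactly $l_1$ and $l_3$, and
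\begin{equation}\label{rel}
l_1+l_2+l_3+l_4=-K,\qquad c_1^++c_2^++c_3^+=l_1+l_3+2l_2+2l_4.
\end{equation}
The Gram determinant of $l_1,l_2,l_3,l_4,c_1^+,c_2^+$ is $-1$, so these classes form a basis of $M$. Set $J:=\ZZ^3/\ZZ(1,1,1)$ and $J^-:=J\otimes\sgn$. By (\ref{rel}), the quotient of $M$ by the four lines is $J^-$. We have two exact sequences of $H$-lattices
\begin{gather*}
0\to\ZZ^4\oplus\ZZ\to M\oplus\ZZ^3\to J^-\oplus J\to0,\\
0\to\ZZ[\Sy/\Al]\to\ZZ[\Sy]\to J^-\oplus J\to0.
\end{gather*}
To get the second, identify $J$ with $\ZZ[\zeta]$, a transposition acting by conjugation, and send $1$ to $(\zeta,1)$. The image is a $\ZZ[\zeta]$-module containing also $(-\zeta^2,1)$, so it is everything. The kernel has rank two and contains the $\Al$-invariants, so it coincides with them.

We claim that the fiber product of the two surjections splits over both factors. Extensions of permutation lattices by permutation lattices split. Since $M$ is self-dual, it remains to check that $H^1(H_0,M)=0$, where $H_0$ is the kernel of $\sgn$. We have $H_0=\Al\times W(D_2)$. The second factor permutes the basis above. The first permutes $l_2,l_3,l_4,c_1^+,c_2^+,c_3^+$, which is also a basis by (\ref{rel}). So $H^1$ vanishes on the Sylow subgroups of $H_0$, and the claim follows. We conclude that
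$$M\oplus\ZZ^3\oplus\ZZ[\Sy/\Al]\simeq\ZZ[\Sy]\oplus\ZZ^4\oplus\ZZ.\qedhere$$
\end{proof}

In particular, a threefold fibered over $\PP^1$ whose generic fiber is birational to a dihedral conic bundle surface is stably rational over $\CC$.

\subsection{Non-rationality}\label{nonrat}
Let $\Sy$ act on $\PP^1$ by $x\mapsto\zeta x$ and $x\mapsto1/x$. Let $C'\to\PP^1$ be a connected $\Sy$-cover whose non-trivial stabilizers have order two. The diagonal action on $\PP^1\times C'$ is free outside finitely many points, which we call \emph{special}. At each of them the stabilizer acts by $(r,s)\mapsto(-r,-s)$ in local coordinates. The quotient $S_0$ is a rational surface with $A_1$ points. Let $\tilde S_0$ be its minimal resolution, and let $\alpha$ be a quaternion algebra over its function field.

\begin{lemma}\label{irr}
Let $D\subset\PP^1\times C'$ be a reduced invariant curve with points of multiplicity at most two, and with at worst nodes at the special points. Suppose that:
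\begin{itemize}
\item[(i)] $\alpha$ is ramified along the image of each component of $D$;
\item[(ii)] $\alpha$ is ramified along the exceptional curve corresponding to each special point which is a node of $D$;
\item[(iii)] there is a non-zero invariant section $\Omega$ of $\omega_{\PP^1\times C'}^{\otimes2}(D)$.
\end{itemize}
Then $\Omega$ has at most simple poles along ramified curves, and no other poles, on every normal model of $S_0$. In particular, a conic bundle with generic fiber $\alpha$ is not rational.
\end{lemma}

\begin{proof}
Near a special point write $\Omega=h\,(dr\wedge ds)^2$, with $h$ invariant and meromorphic. The form $dr\wedge ds$ generates the canonical bundle of $\tilde S_0$ along the exceptional curve $e$. The order of $h$ along $e$ is half of its order at the origin, which is even. So $\Omega$ has at most a simple pole along $e$, and has none unless the point is a node of $D$. In that case the two branches of $D$ meet $e$ transversally at distinct points.

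Hence the polar divisor $\tilde D$ of $\Omega$ on $\tilde S_0$ is reduced, consists of ramified curves, and has multiplicity at most two everywhere. If we blow up a point of multiplicity $m\leq2$, then $\Omega$ has order at least $2-m$ along the exceptional curve, and the strict transform of $\tilde D$ again has multiplicity at most two. Induction gives the first assertion. The second follows from (C2) and Theorem \ref{thm-ckpz}.
\end{proof}

\section{Mori conic bundles}\label{conic}

This Section is dedicated to the proof of Theorem \ref{main1}. We first describe the function field, then a Mori model of it, and finally the deformations of this model.

\subsection{The generic fiber}
Fix $n\geq1$ and let
$$f(\xi)=\xi^3+p_1\xi^2+p_2\xi+p_3,$$
where $p_j\in\CC[t]$ is general of degree $jn$. The discriminant $a(t)$ has $6n$ simple roots. The curve $f=0$ defines a smooth connected triple cover $\Gamma\to\PP^1$ with monodromy $\Sy$, simply branched over these roots and unramified elsewhere. At a root of $a$, let $\xi_1$ be the simple root and $\xi_2$ the double root of $f$. After translating $\xi$ by a general constant, we have at all of them
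\begin{equation}\label{gen}
\xi_1\xi_2(\xi_1^2-\xi_2^2)\neq0.
\end{equation}

Write $a=b_1b_2$, with $b_1$ and $b_2$ of positive even degree. The monic polynomial whose roots are the squares of those of $f$ is
$$P(x)=x(x+p_2)^2-(p_1x+p_3)^2.$$
Let $\alpha$ be the quaternion algebra over $k(x)$ of the conic
\begin{equation}\label{eq-conic}
b_1x\,y_1^2-b_2\,y_2^2=P(x)\,y_0^2.
\end{equation}
It degenerates at $x=0$, at $x=\infty$ and along $P=0$, with residues $b_2$, $b_1$ and $a$ respectively. We denote these curves by $\Sigma_0$, $\Sigma_\infty$ and $\Gamma$. If $\xi$ is a root of $f$, the components of the fiber over $x=\xi^2$ are $b_1\xi y_1=\pm\sqrt a\,y_2$. So (\ref{eq-conic}) defines a dihedral conic bundle surface.

If $t_0\in\PP^1$ is not a root of $a$, then $b_1$ and $b_2$ are squares in the completion of $k$ at $t_0$. Over this completion (\ref{eq-conic}) has the section
$$y_0=1,\qquad\sqrt{b_1}\,y_1=x+p_2,\qquad\sqrt{b_2}\,y_2=p_1x+p_3.$$
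Hence no curve lying over $t_0$, on any model of $k(x)$, is ramified.

\subsection{The Mori model}\label{model}
Let $U\subset\mathbb A^1$ consist of the roots of $a$ and of the points where $xP(x)$ has four distinct roots. Let $U'\to U$ be the smooth cover
$$s_1^2=b_1,\qquad s_2^2=b_2,$$
and set $s:=s_1s_2$. The function $s$ is a local coordinate over each root of $a$.

Choose $c\in\CC[t]$ taking the value $\xi_2^2$ at each root of $a$. Then
$$\kappa_0:=P(c)/a,\qquad\kappa_1:=P'(c)/a,\qquad\kappa_2:=P''(c)/2$$
are polynomials. At a root of $a$ we have $\kappa_2=\xi_2^2-\xi_1^2\neq0$. We also have $\kappa_0\neq0$ there. Indeed $P(\xi^2)=-f(\xi)f(-\xi)$, so by (\ref{gen}) the curve $P=0$ is smooth at $x=\xi_2^2$, and hence $\partial_tP\neq0$ at this point.

Let $(u:v)$ be coordinates on $\PP^1$, and put
$$\ell:=cv+su,\qquad Q:=(c-\kappa_2)u^2-\kappa_1suv-\kappa_0v^2.$$
The substitution $x=\ell/v$ gives $v^3P(x)=s^2\Pi$, where
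$$\Pi=su^3+\kappa_2u^2v+\kappa_1suv^2+\kappa_0v^3=\ell u^2-vQ.$$
In the variables $z_0=sy_0/v$, $z_1=s_1y_1$, $z_2=s_2y_2$, the conic becomes
\begin{equation}\label{eq-conic2}
\ell z_1^2-vz_2^2=\Pi z_0^2.
\end{equation}

Consider the $\PP(1,1,1,2)$-bundle over $\PP^1\times U'$ in which $u,v$ have bidegree $(1,0)$, the coordinates $z_1,z_2$ have bidegree $(0,1)$, $z_0$ has bidegree $(-1,1)$ and $w$ has bidegree $(-1,2)$. Define $Y$ in it by
\begin{equation}\label{eq-Y}
z_1^2-u^2z_0^2=vw,\qquad z_2^2-Qz_0^2=\ell w.
\end{equation}
Away from the points $v=s=0$ of the base we can eliminate $w$, and $Y$ is the conic bundle (\ref{eq-conic2}). Its discriminant $v\ell\Pi=0$ is \'etale over $U'$ there. For $s\neq0$ this is the definition of $U$, and for $s=0$ it follows from $c\kappa_0\kappa_2\neq0$. So $Y$ is smooth over this locus.

Let $o$ be a point with $v=s=0$, and set $u=1$. The fiber over $o$ consists of the four lines
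\begin{equation}\label{four}
z_1=\pm z_0,\qquad z_2=\pm\xi_1z_0
\end{equation}
through the vertex $(0:0:0:1)$. The threefold $Y$ is smooth along them outside the vertex. At the vertex, (\ref{eq-Y}) can be solved for $v$ and $s$, so $Y$ is the quotient of the space with coordinates $z_0,z_1,z_2$ by $\pm1$. The discriminant has an ordinary triple point at $o$, with tangent lines
\begin{equation}\label{tangents}
v=0,\qquad cv+s=0,\qquad\kappa_2v+s=0.
\end{equation}
They belong to $\Sigma_\infty$, $\Sigma_0$ and $\Gamma$, and are transverse to the fiber $s=0$.

The Galois group of $U'\to U$ acts on $Y$, fixing $x$ and the ratios of the $y_j$. Its generator $\sigma_j$, for $j=1,2$, changes the signs of $s_j$, $u$, $z_j$ and $z_0$. Let $X_U\to S_U$ be the quotient of $Y\to\PP^1\times U'$. Its generic fiber is (\ref{eq-conic}).

\begin{lemma}\label{sing}
Over each root of $a$, the threefold $X_U$ has one point of type $\frac14(1,1,3)$ and two points of type $\frac12(1,1,1)$. It is smooth elsewhere.
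\end{lemma}

\begin{proof}
The element $\sigma_1\sigma_2$ acts freely on $U'$. The fixed points of $\sigma_j$ lie over $s_j=0$ and $uv=0$.

Over $u=0$ the fiber is the smooth conic $cz_1^2-z_2^2=\kappa_0z_0^2$, on which $\sigma_j$ acts non-trivially. This gives two points of type $\frac12(1,1,1)$.

In the chart $u=1$, the involution changes the signs of $v$, $s_j$, $z_j$ and $w$. It preserves none of the lines (\ref{four}), so over $o$ it fixes only the vertex. In the chart $w=1$ it lifts to the map multiplying $z_j$ by $-i$ and the two other coordinates by $i$. This gives a point of type $\frac14(1,1,3)$.
\end{proof}

Complete $S_U\to U$ to a projective surface $S\to\PP^1$, such that $S$ and the closure $\Delta$ of the discriminant are smooth outside $S_U$. No curve outside $S_U$ is ramified. By (C3), applied over the complement of the roots of $a$, we can extend $X_U$ to $\pi:X\to S$, with $X$ smooth outside $X_U$ and with discriminant $\Delta$. Away from the roots of $a$, the curve $\Delta$ is smooth and coincides with $\Gamma\sqcup\Sigma_0\sqcup\Sigma_\infty$, so it is \'etale over $\PP^1$.

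The divisor $-K_X$ is $\pi$-ample, since $-K_Y$ is $\ko(1)$ on the fibers of (\ref{eq-Y}). In particular $X$ is projective. It is $\QQ$-factorial and terminal by Lemma \ref{sing}. All fibers of $\pi$ are curves and the residues along $\Delta$ are non-trivial. So the preimage of every irreducible curve is irreducible, and the relative Picard number is one. Thus $\pi$ is a Mori conic bundle.

\subsection{Deformations}
Let $(X_\tau)_{\tau\in T}$ be the Kuranishi family. We may assume $T$ reduced and contractible, and we shrink it whenever necessary. By (D1), the morphisms $X\to S\to\PP^1$ deform to $X_\tau\to S_\tau\to\PP^1$.

\begin{proposition}\label{rigid}
The generic fiber of $X_\tau\to\PP^1$ is a dihedral conic bundle surface. The cover of $\PP^1$ of degree ten which parametrizes the components of its degenerate conics has exactly $6n$ branch points, and the same monodromy as for $X$.
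\end{proposition}

\begin{proof}
Choose small disjoint discs around the roots of $a$. Outside slightly smaller discs, $X$ is a conic bundle over a smooth surface, with discriminant \'etale of degree five over $\PP^1$. These properties are open. So, over this region, the components of the singular conics of $X_\tau$ form an \'etale cover of degree ten, which is topologically independent of $\tau$. It is enough to prove that this cover has at most one branch point in each disc $\DD$.

Let $\DD'\subset U'$ be a component of the preimage of $\DD$. It is a double cover of $\DD$. Let $Y'\to R:=\PP^1\times\DD'$ be the restriction of $Y$. The map $Y'\to X|_\DD$ has degree two and is \'etale over the smooth locus. By (D2) it extends to the family, and gives a locally trivial deformation $Y'_\tau$ of $Y'$. Take the Stein factorizations of the maps from this family to the family of the $S_\tau$ and to $\DD\times T$. They commute with base change, because the higher direct images of $\ko_{Y'}$ vanish. We get a deformation
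$$Y'_\tau\longrightarrow R_\tau\longrightarrow\DD'_\tau,$$
where $R_\tau\to\DD'_\tau$ is a $\PP^1$-bundle and $\DD'_\tau\to\DD$ is a double cover with a single branch point. We show that the cover of degree ten becomes trivial over $\DD'_\tau$.

For $\tau=0$ it is trivial, since $s_1$, $s_2$ and the roots of $f$ are single-valued on $\DD'$. The discriminant in $R$ consists of five sections. Three of them pass through $o$, and the other two are disjoint from the rest. Outside a neighborhood of the first three, $Y'$ is a conic bundle with smooth discriminant. So the last two sections deform to sections, with trivial double covers.

On a Stein neighborhood of the first three sections, $z_0,z_1,z_2$ are sections of $\ko(-K_{Y'})$ and $w$ is a section of $\ko(-2K_{Y'})$. By local triviality these sheaves extend to sheaves flat over $T$. Their higher direct images on $R$ vanish, by the Kawamata--Viehweg theorem. Hence the four sections lift to the family. The two relations (\ref{eq-Y}) lift as well, because the polynomials of degree two generate the direct image of $\ko(-2K_{Y'})$. The lifted relations define a flat family containing ours and having the same central fiber, so the two families coincide. Thus $Y'_\tau$ is given by
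$$q_1(z_0,z_1,z_2)=\lambda_1w,\qquad q_2(z_0,z_1,z_2)=\lambda_2w,$$
where the $q_j$ are quadratic forms with holomorphic coefficients and $(\lambda_1,\lambda_2)$ is a deformation of $(v,\ell)$.

The functions $\lambda_1,\lambda_2$ are coordinates on $R_\tau$, centered at a point $o_\tau$. Outside $o_\tau$, the threefold is the conic bundle $\lambda_2q_1-\lambda_1q_2=0$. Its discriminant is a cubic form in $\lambda_1,\lambda_2$ with holomorphic coefficients, so it still has multiplicity three at $o_\tau$. Blow up $o_\tau$ and apply the implicit function theorem and (\ref{tangents}). We see that the discriminant consists of three sections over $\DD'_\tau$, which meet only at $o_\tau$ and have distinct tangents there.

The double cover of each of these discs is \'etale outside the single point $o_\tau$. It is trivial near the boundary, as it is for $\tau=0$. Hence it is trivial.
\end{proof}

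\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{rigid} and \ref{stable}, $X_\tau$ is stably rational. It remains to verify the hypotheses of Lemma \ref{irr}, which gives both (\ref{shok}) and non-rationality.

The discriminant of $X_\tau$ consists of a trisection $\Gamma_\tau$, simply branched over $6n$ points, and of two sections. Let $C'$ be the Galois closure of $\Gamma_\tau\to\PP^1$. It has positive genus, and $C'\to\Gamma_\tau$ is the residue cover. Over $\CC(C')$, choose the coordinate on the ruling which sends the three points of $\Gamma_\tau$ to the cube roots of unity. This identifies $S_\tau$ birationally with the surface $S_0$ of \ref{nonrat}. The three sections of $R_\tau$ lying over $\Gamma_\tau$ are disjoint, so $R_\tau$ is identified with an open subset of $\PP^1\times C'$.

One of the two sections lifts to the graph of an equivariant map $\varphi:C'\to\PP^1$. Let $D$ be the union of this graph and of $\{x^3=1\}$. It is a union of two smooth curves and satisfies (i). The special points lying on $D$ are the points $o_\tau$ and their translates, and they are nodes of $D$.

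At $o_\tau$, the three branches of the discriminant and the fiber of the ruling have four distinct tangents. So they meet the exceptional curve $e$ at four distinct points. The cover $C'\to\Gamma_\tau$ is branched at $\Gamma_\tau\cap e$. By (C1), $e$ is ramified, which is (ii).

Finally, $\omega^{\otimes2}(D)$ has degree zero on the fibers over $C'$. It is the pull-back of a linearized line bundle of degree $4g(C')-4+\deg\varphi\geq0$. At $o_\tau$ it is generated by the invariant section
$$\frac{(dr\wedge ds)^2}{r\,(r-\varphi(s))}.$$
So the stabilizers act trivially on the fibers of this line bundle, and it descends to a line bundle of non-negative degree on $\PP^1$. This gives (iii).
\end{proof}

\section{Del Pezzo fibrations}\label{dp}

We now prove Theorem \ref{main2}. Here the threefold is a quotient of a product.

\subsection{A quartic del Pezzo surface}
Let $Z\subset\PP^4$ be given by
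$$y^2=u^2+vw,\qquad z^2=v^2+uw.$$
The discriminant of this pencil of quadrics is a non-zero multiple of $\lambda\mu(\lambda^3+\mu^3)$, so $Z$ is smooth. The maps
\begin{align*}
\gamma(u,v,w,y,z)&=(\zeta u,\zeta^2v,w,\zeta y,\zeta^2z),\\
\beta(u,v,w,y,z)&=(v,u,w,-z,y)
\end{align*}
preserve $Z$ and generate a group $G=\ZZ/3\rtimes\ZZ/4$, with $G/\langle\beta^2\rangle=\Sy$. This action was singled out by Prokhorov \cite{Pr}. Set $p:=(0:0:1:0:0)$.

\begin{lemma}\label{Z}
The involution $\beta^2$ has four fixed points. Two of them are fixed by $\beta$, with eigenvalues $i,-i$ on the tangent plane. Moreover, $\Pic(Z)^G$ has rank one and $H^1(Z,T_Z)^G=0$.
\end{lemma}

\begin{proof}
The fixed points of $\beta^2$ are $p$ and the points $(\eta:\eta^2:-1:0:0)$ with $\eta^3=1$. The functions $y/w,z/w$ are local coordinates at each of them. The map $\beta$ fixes $p$ and the point with $\eta=1$, and the first two assertions follow.

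The fixed points of $\gamma$ are $p$, with eigenvalues $(\zeta,\zeta^2)$, the points $(1:0:0:\pm1:0)$, with eigenvalues $(\zeta,\zeta)$, and the points $(0:1:0:0:\pm1)$, with eigenvalues $(\zeta^2,\zeta^2)$. The element $\gamma\beta^2$ fixes only $p$. By the Lefschetz formula, the elements of order $1,2,3,4,6$ have traces $6,2,3,0,-1$ on $\Pic(Z)$. So the invariant rank is $(6+2+2\cdot3-2)/12=1$.

We have $h^0(T_Z)=h^2(T_Z)=0$ and $h^1(T_Z)=2$. By the holomorphic Lefschetz formula, the opposite of the trace of $\gamma$ on $H^1(T_Z)$ is
$$-\frac13+2\,\frac{2\zeta}{(1-\zeta^2)^2}+2\,\frac{2\zeta^2}{(1-\zeta)^2}=1.$$
Hence the eigenvalues of $\gamma$ on this space are $\zeta$ and $\zeta^2$.
\end{proof}

\subsection{The quotient threefold}
Let $C\to\PP^1$ be a connected $G$-cover with $N$ branch points, all of whose non-trivial stabilizers have order four. Such covers exist for every even $N\geq4$: take the local monodromies $\gamma\beta,(\gamma\beta)^{-1},\beta,\beta^{-1},\dots,\beta,\beta^{-1}$. We have $2g(C)-2=9N-24>0$. Set
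$$X_C:=(Z\times C)/G\longrightarrow\PP^1.$$
By Lemma \ref{Z}, $X_C$ has two points of type $\frac14(1,1,3)$ and one of type $\frac12(1,1,1)$ over each branch point, is smooth elsewhere, and has Picard number two. So it is a Mori fiber space.

\begin{proposition}\label{XC}
The threefold $X_C$ is stably rational and not rational.
\end{proposition}

\begin{proof}
The projection from $p$ is an equivariant birational map from $Z$ to the smooth cubic surface $uy^2-vz^2=u^3-v^3$. The function $x=u/v$ makes this surface a conic bundle, with affine equation
$$xy^2-z^2=x^3-1.$$
The group $G$ acts on $x$ through $\Sy$, as in \ref{nonrat}. The degenerate fibers lie over $0$, $\infty$ and the cube roots of unity. The stabilizer of $x=1$ is $\langle\beta\rangle$, and $\beta$ exchanges the components $y=\pm z$. The stabilizer of $x=0$ is $\langle\gamma,\beta^2\rangle$, and $\beta^2$ exchanges the components $z=\pm1$. So the twist of the cubic surface by $\CC(C)/k$ is a dihedral conic bundle surface; its base is $\PP^1_k$ by Tsen's theorem. By Proposition \ref{stable}, $X_C$ is stably rational.

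Put $C':=C/\langle\beta^2\rangle$, and let $A\subset C'$ be the set of ramification points over $\PP^1$. Then $X_C$ is birational to a conic bundle over $S_0=(\PP^1\times C')/\Sy$. Its horizontal ramified curves are the images $\Gamma$ of $\{x^3=1\}$ and $\Gamma'$ of $\{x=0,\infty\}$, with residue covers
$$C'\to C/\langle\beta\rangle,\qquad C/\langle\gamma\rangle\to C/\langle\gamma,\beta^2\rangle.$$
We apply Lemma \ref{irr} to the nodal curve $D$ formed by these five horizontal curves and by $\PP^1\times A$.

The second cover is branched at every point where $\Gamma'$ meets the image of $\PP^1\times A$. These are smooth points of $S_0$, and there is one on each component of that image. By (C1), these components are ramified, and (i) holds. The special nodes of $D$ lie on $\{x^3=1\}$, and the first cover is branched at their images. So (C1), applied on $\tilde S_0$, gives (ii).

The quadratic differentials on $\PP^1$ with at most simple poles at the five points have basis $dx^2/(x^3-1)$, $dx^2/(x(x^3-1))$. They form the irreducible two-dimensional representation $W$ of $\Sy$. The line bundle $\omega_{C'}^{\otimes2}(A)$ has non-zero $H^0$ and vanishing $H^1$, and $\Al$ acts freely on $C'$. So its space of sections is a multiple of the regular representation of $\Al$, and therefore contains $W$. An invariant vector of $W\otimes W$ gives (iii).
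\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The quotient map $Z\times C\to X_C$ is \'etale outside finitely many points, so $T_{X_C}$ is the invariant part of the direct image of $T_{Z\times C}$. Since $H^0(T_Z)=H^1(\ko_Z)=0$, the K\"unneth formula and Lemma \ref{Z} give
$$H^1(X_C,T_{X_C})=H^1(Z,T_Z)^G\oplus H^1(C,T_C)^G=H^1(C,T_C)^G.$$
The last space has dimension $N-3$. It is the tangent space to the smooth family of $G$-curves $C_\tau$ obtained by moving the branch points. By (D2), the Kodaira--Spencer map of the family $X_{C_\tau}$ is then bijective. As the base is smooth, this is the Kuranishi family. Proposition \ref{XC} applies to all of its fibers.
\end{proof}

\subsection{Smooth models}

\begin{proof}[Proof of Corollary \ref{cor}]
The threefold $X$ has rational singularities. By (D1), a small deformation of a resolution of $X$ is birational to a small deformation of $X$. So the stably rational fibers of the family include those over a non-empty analytic open set. By \cite{NS}, the stably rational fibers are parametrized by a countable union of Zariski closed subsets. One of these subsets must be the whole base.
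\end{proof}

\end{document}
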